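# Chen's finite-field projection theorem from one collision probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen proved two bounds on the number of exceptional projections of a set $E\subset\mathbb F_p^n$, one by counting pairs and one by Fourier analysis. We show that they are a single inequality, with the roles of $|E|$ and the size of the target space exchanged. The proof estimates one probability from above and from below. It works over every finite field and gives both bounds with Chen's constants.

## 1. Introduction

Let $q$ be a prime power and let $1\le m<n$. Let $G$ be the set of $(n-m)$-dimensional linear subspaces of $\mathbb F_q^n$. For a nonempty set $E\subset\mathbb F_q^n$ and $W\in G$, the projection of $E$ along $W$ is

$$\pi^W(E)=\{x+W:x\in E\}.$$

Since $W$ has $q^m$ cosets,

$$|\pi^W(E)|\le \min\{|E|,q^m\}.\tag{1}$$

Chen [3] takes $q$ prime and assumes throughout that

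$$|G|\le 2q^{m(n-m)}.\tag{H}$$

This assumption is automatic for $q\ge3$ and cannot be dropped for $q=2$ (see §4).

**Theorem 1** (Chen [3, Theorem 1.2], for $q$ prime). *Assume (H).*

*(a) If $0\le N<|E|/2$, then*

$$|\{W\in G:|\pi^W(E)|\le N\}|\le 4q^{m(n-m)-m}N.$$

*(b) If $0<\delta<1$, then*

$$|\{W\in G:|\pi^W(E)|\le\delta q^m\}|\le 2\,\frac{\delta}{1-\delta}\,q^{m(n-m)+m}\,|E|^{-1}.$$

### Previous proofs

Chen proves (a) by adapting a pair-counting argument of Orponen. For (b) he uses a character sum over subspaces, a Plancherel identity on subspaces, and Gaussian binomial coefficients.

Bright and Gan [1] and Fraser and Rakhmonov [5] give Fourier proofs of the type (b) estimate over all finite fields, up to constants. Fraser and Rakhmonov also deduce the projection estimate from Haemers's point–flat incidence bound, which Lund and Zhang [10] reprove combinatorially. The papers [1, 10] also improve Theorem 1 in certain ranges, by longer arguments. Guth's lecture notes [7] treat the plane by two separate methods, double counting and Fourier analysis.

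The simplest earlier argument for (b) that I know is the variance argument of Murphy and Petridis [11, Lemmas 1–2 and Corollaries 1–2]. It uses no Fourier analysis. They carry it out for $m=1$, and their variance lemma for block designs allows it to be extended to every $m$. Section 3 compares it with the present proof.

### What is new

We prove the following statement, which does not need (H).

**Theorem 2.** *Let $W$ be uniformly distributed on $G$. Then*

$$\mathbb E\,\frac1{|\pi^W(E)|}\le\frac1{|E|}+\frac1{q^m}.\tag{2}$$

*Let $A,B$ be the numbers $|E|,q^m$ in either order. Then, for every real $N$ with $0<N<A$,*

$$\mathbb P\big(|\pi^W(E)|\le N\big)\le\frac{N}{B\,(1-N/A)}.\tag{3}$$

The two orders give the two parts of Theorem 1. The contribution is the observation that the whole theorem follows at once from (1) and (2), both of which are symmetric in $|E|$ and $q^m$. I have not found this derivation in the literature.

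The ingredients of (2) are classical. The collision estimate is the one used for universal hashing [2] in the standard proof of the leftover hash lemma [8, 9]. Summing the reciprocals of the numbers of occupied classes is the idea of Gallagher's larger sieve [6]. In the plane, (2) implies that *some* projection has size at least $q|E|/(q+|E|)$. That consequence appears in the proof of [11, Theorem 1], a result credited there to Iosevich.

## 2. The proof

**Proof of Theorem 2.** Choose $x,y\in E$ and $W\in G$ uniformly and independently. We estimate $\mathbb P(x-y\in W)$ in two ways.

*Fix $x$ and $y$.* The group $\mathrm{GL}_n(\mathbb F_q)$ permutes $G$ and is transitive on nonzero vectors. So all nonzero vectors lie in $W$ with the same probability, which must be $(q^{n-m}-1)/(q^n-1)\le q^{-m}$. Since $\mathbb P(x=y)=1/|E|$, averaging over $x,y$ gives

$$\mathbb P(x-y\in W)\le \frac1{|E|}+\frac1{q^m}.$$

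*Fix $W$.* The point $x$ falls into one of $k=|\pi^W(E)|$ cosets, with probabilities $r_1,\dots,r_k$ that sum to $1$. By Cauchy–Schwarz,

$$\mathbb P(x-y\in W\mid W)=r_1^2+\dots+r_k^2\ge \frac1k.$$

Averaging over $W$ proves (2).

Now let $\theta=\mathbb P(|\pi^W(E)|\le N)$. By (1), every projection has size at most $A$. Hence

$$\frac{\theta}{N}+\frac{1-\theta}{A}\ \le\ \mathbb E\,\frac1{|\pi^W(E)|}\ \le\ \frac1A+\frac1B.\tag{4}$$

Cancelling $1/A$ leaves $\theta\,(1/N-1/A)\le1/B$, which is (3). ∎

**Proof of Theorem 1.** In (a), the case $N=0$ is trivial. Otherwise take $A=|E|$ in (3). Since $N/A<1/2$, we get $\theta\le 2Nq^{-m}$.

In (b), take $A=q^m$ and $N=\delta q^m$. We get $\theta\le\frac{\delta}{1-\delta}\,q^m|E|^{-1}$.

In both cases, multiply by $|G|\le2q^{m(n-m)}$. ∎

This completes the proof. Nothing below is needed for it.

## 3. Why the proof is simpler

Like the earlier proofs, this is a second-moment argument. The saving comes from applying Cauchy–Schwarz to *every* subspace, including the non-exceptional ones. Those subspaces supply the term $(1-\theta)/A$ in (4).

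Without that term one gets only

$$\theta\le N\big(|E|^{-1}+q^{-m}\big),$$

which is the form of the bound in Chen's sequel [4]. Theorem 1 needs a bound by each summand separately, so the other summand has to be removed.

**Comparison with Chen's proof.** Chen removes the two summands by two different arguments. For (a), he counts diagonal pairs over the exceptional subspaces only. For (b), he passes to Fourier space and isolates the zero frequency. In (4), the same cancellation removes either summand. No characters, orthogonal complements, Plancherel identities or Gaussian binomial identities are needed.

**Comparison with the variance argument.** The Murphy–Petridis route to (b) has five steps:

1. Compute the second moment of $|E\cap L|$ over all affine flats $L$ of the relevant dimension.
2. Expand a square to turn this into a variance bound.
3. Restrict the variance to the exceptional directions, and select one of them by pigeonholing.
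4. Expand the square again to recover the uncentred moment in that direction.
5. Apply Cauchy–Schwarz and rearrange.

Our two estimates for $\mathbb P(x-y\in W)$ correspond to steps 1 and 5, with a union bound in place of the exact moment identity. Steps 2–4 are replaced by the first inequality in (4), which uses only the trivial bound (1). No variance is computed and no flats are enumerated. Because (1) is symmetric, the same line also proves (a).

The argument uses linearity only to bound the probability that two points collide. It applies unchanged, with $Q$ in place of $q^m$, to any random partition of a finite set into at most $Q$ classes in which two distinct points share a class with probability at most $1/Q$.

## 4. Complements

### The constant in (3) is optimal

Fix $n$ and $m$. For either order of $A,B$, the right side of (3) cannot be multiplied by a constant $c<1$ independent of $q$. This holds even if $q$ is restricted to primes.

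*The order $A=|E|$.* Let $E$ be a line through the origin and let $N=1$. Then $W$ is exceptional exactly when $E\subset W$. So

$$\theta=\frac{q^{n-m}-1}{q^n-1},\qquad\text{while (3) gives}\qquad \theta\le\frac{q^{-m}}{1-1/q}.$$

*The order $A=q^m$.* Let $E$ be a hyperplane through the origin and let $N=q^{m-1}$. The projection has size $q^{m-1}$ if $W\subset E$, and size $q^m$ otherwise. By symmetry, $\theta$ equals the proportion of linear hyperplanes that contain a given $W$. So

$$\theta=\frac{q^m-1}{q^n-1},\qquad\text{while (3) gives}\qquad \theta\le\frac{q^{m-n}}{1-1/q}.$$

In both examples the ratio of $\theta$ to its bound is at least $(1-1/q)^2$, which tends to $1$. This does not assert sharpness for every $|E|$ and $N$.

### The standing assumption (H)

The usual formula for the number of subspaces gives

$$|G|=\prod_{i=1}^m\frac{q^{n-m+i}-1}{q^i-1}\le q^{m(n-m)}\prod_{i=1}^m(1-q^{-i})^{-1}.$$

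For $q\ge3$ we have

$$\prod_{i=1}^m(1-q^{-i})\ge1-\sum_{i\ge1}q^{-i}\ge\frac12.$$

Thus (H), and with it Theorem 1, holds for every prime power $q\ge3$.

For $q=2$, part (b) can fail without (H). Take $n=6$, $m=3$, $E=\{0\}$ and $\delta=1/8$. All $1395$ subspaces in $G$ are exceptional, while the right side of (b) is $8192/7<1171$. Theorem 2 bounds proportions and holds for $q=2$ without restriction.
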